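\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{org}{Organization}
\newtheorem*{nota}{Notation}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}

\title{Busemann and MCP, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Fujioka and Tashiro that a geodesically complete Busemann space with MCP($0,N$) is a finite-dimensional strictly convex Banach space.
The translations of the Banach space are obtained directly, as limits of geodesic contractions.
We also give short proofs of their three main theorems on the non-collapsed case.
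\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two opposite conditions on one family of maps.
In a uniquely geodesic space, let $\Phi_t^p$ move every point towards $p$ until its distance from $p$ has been multiplied by $t$.
In a \textit{Busemann space}, each $\Phi_t^p$ is $t$-Lipschitz.
Under the \textit{measure contraction property} MCP($0,N$) of \cite{Oh07,St06}, each $\Phi_t^p$ retains at least the proportion $t^N$ of the measure of a set.
The first condition is a form of non-positive sectional curvature and the second a form of non-negative Ricci curvature.
Both allow Finsler geometry.

Fujioka and Tashiro \cite{FT26} described the spaces that satisfy both conditions, with the help of several substantial earlier theorems.
Our aim is to derive their main results from the definitions and a few textbook facts.

\subsection{Main results}

The four statements below are Theorems 1.1, 1.3, 1.5 and 1.7 of \cite{FT26}; what is new here is their proofs.
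The principal one is the following.

\begin{thm}\label{thm:main}
Suppose that a geodesically complete Busemann space $X$ satisfies {\rm MCP($0,N$)} with respect to a measure $m$, for some $N\ge1$.
Then, for some integer $n\le N$, the space $X$ is isometric to an $n$-dimensional strictly convex Banach space and $m$ is proportional to the Hausdorff measure $\Hcal^n$.
\end{thm}

\noindent
The whole proof is contained in Section \ref{sec:main}.

In the other three theorems geodesics need not extend.
Instead, MCP($K,n$) is assumed to be \textit{non-collapsed}, which means that it holds for $m=\Hcal^n$.
Here $n\ge1$ is a real number.

\begin{thm}\label{thm:bdry}
If a Busemann space satisfies non-collapsed {\rm MCP($0,n$)}, then $n$ is an integer and the space embeds isometrically, with closed convex image, in an $n$-dimensional strictly convex Banach space.
\end{thm}

A point is \textit{$n$-regular} if it has only one Gromov--Hausdorff tangent cone, and this cone is an $n$-dimensional strictly convex Banach space.

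\begin{thm}\label{thm:mfd}
Suppose that $X$ is locally Busemann and satisfies local non-collapsed {\rm MCP($K,n$)} for some $K\le0$.
Then $n$ is an integer and $X$ is a topological $n$-manifold with boundary.
Its interior is convex, is of full measure, and consists exactly of the $n$-regular points.
\end{thm}

\begin{thm}\label{thm:int}
Let $p$ be an interior point of a space as in Theorem \ref{thm:mfd}.
For every $\epsilon>0$, some ball around $p$ is $(1+\epsilon)$-bi-Lipschitz homeomorphic to an open ball in an $n$-dimensional strictly convex Banach space.
\end{thm}

\subsection{Related results and concepts}

\subsubsection*{Fujioka--Tashiro's proofs}

The proof of Theorem \ref{thm:main} in \cite[Section 4]{FT26} first shows that balls of equal radius have equal measure, that every ray has a parallel from every point, and that the contractions are homotheties.
The linear structure is then imported in one of three ways: from Andreev's theorem on spaces of cone type \cite{An17}, from Le Donne's theorem on unique tangents \cite{Le11} and facts on Carnot groups, or from Busemann's theory of spaces of curvature zero \cite[(39.12)]{Bu55}.
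Fujioka and Gu \cite{FG26} have since extended Andreev's theorem to branching spaces, largely following his method.
We need neither the three intermediate statements nor any of these theorems.

For the non-collapsed case, \cite{FT26} also uses the rectifiability theorem of \cite{MMR25}, the non-branching property and the continuity of tangent cones from \cite{KK20,KKK22}, a homological argument, and a Toponogov-type globalization.
We do not need these either.
We do not treat the collapsed spaces with boundary discussed in \cite[Section 5.1]{FT26}.

\subsubsection*{Ideas used for Theorem \ref{thm:main}}

Contracting towards a point that escapes along a ray is the idea of \cite[Lemmas 4.1 and 4.2]{FT26}, which have precursors in \cite{KK20,KKK22}.
There it is applied to one or two balls at a time.
We keep the limit as a map of the whole space and show that these maps form an abelian group.
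Banakh and Mazurenko proved that a strictly convex metric abelian group is a normed space (see the introduction of \cite{BM25}).
We prove the case we need in a few lines, by the point reflection familiar from the Mazur--Ulam theorem.

\subsubsection*{Ideas used for the non-collapsed case}

The density of the measure along geodesics was studied in \cite{KK19,KKK22}.
Lemma \ref{lem:ext} turns approximate extension of geodesics, in the spirit of \cite[Claim 5.16]{FT26}, into exact extension.
It uses the penalized minimization by which open mapping theorems are derived from Ekeland's principle \cite{Ek74}; openness of volume-preserving maps also appears in Lipschitz--volume rigidity, see \cite{LPQ26}.
The volume bound \eqref{eq:pinch} and Lemma \ref{lem:two} follow \cite[Sections 6.1 and 7]{FT26}.
The radial description of the boundary follows \cite[Theorem 4.3]{KKK22} and \cite[Corollary 5.10]{FT26}.
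That tangent cones are again Busemann when geodesics extend is due to Andreev \cite{An14} and, with branching, to Fujioka--Gu \cite[Theorem 1.6]{FG26}; we include a direct proof in our setting.

\subsection{Outline of the proofs}

In a normed space, the limits of $\Phi_t^p$ as $t\to1$ are the translations.
We take this as a definition in $X$.
Geodesic completeness gives a translation from any point to any other.
By MCP, a composition of translations that fixes a point maps each ball around it onto itself, which forces translations to be isometries.
By the Busemann convexity, they commute.
So $X$ is an abelian group with an invariant metric, and its geodesics provide the scalar multiplication.

In the non-collapsed case, we show that geodesics extend through every point where the density of $\Hcal^n$ is nearly maximal.
These points turn out to form the manifold interior, and Theorem \ref{thm:main} applies to their tangent cones.

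\begin{org}
Section \ref{sec:pre} contains the definitions and the facts we quote.
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:mfd} in Section \ref{sec:mfd}, and Theorems \ref{thm:bdry} and \ref{thm:int} in Section \ref{sec:flat}.
\end{org}

\section{Preliminaries}\label{sec:pre}

\begin{nota}
Open and closed balls are written $B(x,r)$ and $\bar B(x,r)$.
A \textit{segment} $xy$ is a shortest path from $x$ to $y$, and a \textit{geodesic} is a locally shortest path.
A space is \textit{geodesically complete} if every geodesic extends to one defined on $\R$.
\end{nota}

\subsection{Busemann spaces}

In a uniquely geodesic space, for $0\le t\le1$, let $\Phi_t^px$ be the point of $px$ at distance $t\,d(p,x)$ from $p$.
We call $\Phi^p_t$ a \textit{contraction}, and write $x_t=\Phi_t^px$ when $p$ is understood.
A complete uniquely geodesic space is a \textit{Busemann space} if
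\begin{equation}\label{eq:buse}
d(\Phi_t^px,\Phi_t^py)\le t\,d(x,y)
\end{equation}
for all $p,x,y,t$.
Since $\Phi_t^px=\Phi_{1-t}^xp$, this is the same as
\begin{equation}\label{eq:buse2}
d(\Phi_t^px,\Phi_t^qx)\le(1-t)\,d(p,q).
\end{equation}
The two inequalities give $d(z,\Phi_t^px)\le(1-t)d(z,p)+t\,d(z,x)$, so balls are convex.
Moreover, every geodesic is a shortest path: along a unit-speed geodesic, the distance from the initial point is convex with initial slope $1$.

A complete geodesic space is \textit{locally Busemann} if each point has a neighborhood that is a Busemann space in the restricted metric.

\subsection{Measure contraction property}

Let $X$ be a complete separable geodesic space, and let $m$ be a locally finite Borel measure that is positive on nonempty open sets.
If $X$ is uniquely geodesic, MCP($0,N$) is the condition
\begin{equation}\label{eq:mcp}
m(\Phi_t^pA)\ge t^Nm(A)
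\end{equation}
for all $p$, $t$ and measurable $A$; see \cite[Lemma 2.3]{Oh07}.
By inner regularity, it is enough to test compact sets $A$.

The rest of this subsection, except for its last sentence, is not needed for Theorem \ref{thm:main}.
For $K=-\kappa<0$ and $N>1$, the condition MCP($K,N$) replaces the right-hand side of \eqref{eq:mcp} by
\[\int_At\left(\frac{\sinh(tu(x))}{\sinh u(x)}\right)^{N-1}dm(x),\qquad u(x)=d(p,x)\sqrt{\frac{\kappa}{N-1}}.\]
For $N=1$ it is again \eqref{eq:mcp}.
The derivative of $\log(\sinh u/u)$ is $\coth u-1/u\le u$.
Hence, in all cases with $K=-\kappa\le0$,
\begin{equation}\label{eq:mcpK}
m(\Phi_t^pA)\ge t^Ne^{-\kappa(1-t)\ell^2}m(A)\qquad\text{if }A\subset\bar B(p,\ell).
\end{equation}
\textit{Local} MCP($K,N$) means that each point has a convex neighborhood satisfying MCP($K,N$).
By the Bishop--Gromov inequality \cite[Theorem 5.1]{Oh07}, an MCP space is proper, that is, its closed balls are compact.

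\subsection{Facts}

We use three standard facts, the third only in Section \ref{sec:mfd}.

\begin{itemize}
\item[(F1)] A $1$-Lipschitz map of a compact metric space onto itself is an isometry (\cite{FH36}, \cite[Theorem 1.6.15]{BBI01}).
\item[(F2)] Let $m$ be a locally finite Borel measure on a proper space.
If continuous maps $f_i$ converge to $f$ uniformly on a compact set $A$, then $m(fA)\ge\limsup m(f_iA)$.
Indeed, each closed $\epsilon$-neighborhood of $fA$ eventually contains $f_iA$, and these compact neighborhoods decrease to $fA$.
\item[(F3)] If $\Hcal^n$ is locally finite on a proper space, then $\limsup_{r\to0}\Hcal^n(B(x,r))/r^n\le c_n$ for $\Hcal^n$-almost every $x$, where $c_n$ depends only on $n$ (\cite[Theorem 3.6]{Si83}).
\end{itemize}

\section{Rigidity under geodesic completeness}\label{sec:main}

Let $X$ and $m$ be as in Theorem \ref{thm:main}.
Call $T:X\to X$ a \textit{translation} if it is a locally uniform limit of contractions $\Phi_{t_i}^{p_i}$ with $t_i\to1$.
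By \eqref{eq:buse}, \eqref{eq:mcp} and (F2), a translation is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:meas}
m(TA)\ge m(A)\qquad\text{for every compact }A.
\end{equation}

\begin{lem}\label{lem:exist}
For any $x,y\in X$, some translation takes $x$ to $y$.
\end{lem}

\begin{proof}
Extend $xy$ beyond $y$ to a point $p_i$ with $d(x,p_i)=i\,d(x,y)$.
The $1$-Lipschitz maps $\Phi_{1-1/i}^{p_i}$ all take $x$ to $y$.
By the Arzel\`a--Ascoli theorem, a subsequence converges.
\end{proof}

\begin{lem}\label{lem:iso}
Every translation $T$ is an isometry of $X$ onto itself.
\end{lem}

\begin{proof}
Fix $x$ and choose a translation $S$ with $STx=x$.
The map $ST$ is $1$-Lipschitz, so it sends each ball $B=\bar B(x,r)$ to a compact subset of $B$.
By \eqref{eq:meas}, this subset has full measure in $B$.
It therefore contains the open ball $B(x,r)$, and hence equals $B$.
By (F1), $ST$ is an isometry of $B$.
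Since $r$ is arbitrary and $S,T$ are $1$-Lipschitz, $T$ preserves distances.
The same argument applies to $TS$, which fixes $Tx$, and shows that $T$ is onto.
\end{proof}

\begin{lem}\label{lem:comm}
Any two translations commute.
\end{lem}

\begin{proof}
Let $T=\lim\Phi_{t_i}^{p_i}$ and $S=\lim\Phi_{s_i}^{q_i}$.
Since $t_i\to1$, the number
\[D=d(x,Tx)=\lim\,(1-t_i)\,d(p_i,x)\]
does not depend on $x$.
As $T$ is an isometry, $T\Phi_s^q=\Phi_s^{Tq}T$.
Hence, by \eqref{eq:buse2},
\[d(TSx,STx)=\lim d\bigl(\Phi_{s_i}^{Tq_i}Tx,\Phi_{s_i}^{q_i}Tx\bigr)\le\lim\,(1-s_i)D=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three lemmas, the translations generate an abelian group of isometries acting transitively, and therefore freely.
Choosing an origin $0$ identifies $X$ with this group.
Thus $X$ is an abelian group, the translations are exactly the maps $z\mapsto z+a$, and $d(x,y)=\|x-y\|$ with $\|x\|:=d(x,0)$.

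The isometry $z\mapsto a+b-z$ exchanges $a$ and $b$, so it fixes their unique midpoint $c$.
That is, $a+b=2c$.
For each $x$, choose a constant-speed geodesic $\gamma_x:\R\to X$ with $\gamma_x(0)=0$ and $\gamma_x(1)=x$.
Then
\[\gamma_x(s)+\gamma_x(t)=2\gamma_x\bigl(\tfrac{s+t}2\bigr)=\gamma_x(s+t)+\gamma_x(0),\]
so $\gamma_x$ is a homomorphism.
In particular $\|2x\|=2\|x\|$, and doubling is injective.
Consequently the value at $1$ of a continuous homomorphism $\R\to X$ determines its values at the dyadic rationals, and hence everywhere.
This gives
\[\gamma_{x+y}(t)=\gamma_x(t)+\gamma_y(t),\qquad\gamma_{\gamma_x(s)}(t)=\gamma_x(st).\]
So $tx:=\gamma_x(t)$ makes $X$ a real vector space, and $\|tx\|=|t|\,\|x\|$.

This normed space has finite dimension $n$ because it is proper, and is strictly convex because it is uniquely geodesic.
Applying \eqref{eq:meas} to $z\mapsto z\pm a$ shows that $m$ is a Haar measure, hence a multiple of $\Hcal^n$.
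Finally $\Phi_t^0x=tx$, so \eqref{eq:mcp} reads $t^n\ge t^N$ for $0<t<1$.
Thus $n\le N$.
\end{proof}

\begin{rem}
Apart from properness, MCP enters the construction of the linear structure only through Lemma \ref{lem:iso}.
This is the step that fails in the hyperbolic plane, where a non-trivial translation in our sense pushes all points towards one ideal point and shrinks the horocycles around it.
\end{rem}

\section{Topological regularity under non-collapse}\label{sec:mfd}

Until the proof of Theorem \ref{thm:mfd} at the end of this section, $X$ is a proper Busemann space on which $m=\Hcal^n$ is positive and finite on balls and satisfies \eqref{eq:mcpK} with $N=n$.

\subsection{Points of maximal density}

Put $v(x,r)=m(B(x,r))/r^n$.
Since $\Phi_t^p$ maps $B(x,r)$ into $B(x_t,tr)$, for $t>0$ we have
\begin{equation}\label{eq:basic}
v(x_t,tr)\ge e^{-\kappa(1-t)(d(p,x)+r)^2}v(x,r).
\end{equation}
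The case $p=x$ shows that $e^{-\kappa r^2}v(x,r)$ is non-increasing in $r$.
So the \textit{density}
\[\theta(x):=\lim_{r\to0}v(x,r)=\sup_{r>0}e^{-\kappa r^2}v(x,r)\]
exists and is positive.
Each $v(\cdot,r)$ is lower semicontinuous, and hence so is $\theta$.
By (F3), $\theta\le c_n$ on a dense set, and therefore everywhere.
Let $\Theta=\sup\theta<\infty$.
The same monotonicity and semicontinuity give
\begin{equation}\label{eq:v}
v(x,r)\le e^{\kappa r^2}\Theta,\qquad\liminf_{y\to x,\ r\to0}v(y,r)\ge\theta(x).
\end{equation}

\begin{lem}\label{lem:mono}
If $y\in xp$ and $y\neq p$, then $\theta(y)\ge\theta(x)$.
\end{lem}

\begin{proof}
Letting $r\to0$ in \eqref{eq:basic} gives $\theta(y)\ge e^{-\kappa d(x,y)d(x,p)}\theta(x)$.
Sliding $p$ towards $y$, we get $\theta(y)\ge e^{-\kappa d(x,y)^2}\theta(x)$.
Apply this to each of $k$ equal pieces of $xy$.
The result is $\theta(y)\ge e^{-\kappa d(x,y)^2/k}\theta(x)$, and we let $k\to\infty$.
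\end{proof}

The next lemma is the key to the non-collapsed case.

\begin{lem}\label{lem:ext}
If $(1+4^{-n})\,\theta(x)>\Theta$, then every segment $px$ with $p\neq x$ extends beyond $x$.
\end{lem}

\begin{proof}
Suppose that $px$ does not extend.
Then, for $1/2\le t<1$, the point $x$ is not in the image of $\Phi=\Phi_t^p$.
Let $y$ minimize the proper function
\[f(z)=d(\Phi z,x)+\tfrac18d(z,x),\]
and put $\delta=d(\Phi y,x)>0$ and $r=2\delta/t\le4\delta$.
For $z\in B(y,r)$, the inequality $f(z)\ge f(y)$ gives
\[d(\Phi z,x)\ge\delta-\tfrac18d(y,z)>\delta/2.\]
Hence $\Phi(B(y,r))$ and $B(x,\delta/2)$ are disjoint subsets of $B(\Phi y,2\delta)$.
Comparing measures by \eqref{eq:mcpK} and \eqref{eq:v}, and dividing by $(2\delta)^n=(tr)^n$, we obtain
\[e^{-\kappa(1-t)(d(p,y)+r)^2}v(y,r)+4^{-n}v(x,\delta/2)\le e^{4\kappa\delta^2}\Theta.\]
Now let $t\to1$.
Since $f(y)\le f(x)=(1-t)d(p,x)$, we have $y\to x$ and $\delta,r\to0$.
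By \eqref{eq:v}, $(1+4^{-n})\theta(x)\le\Theta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:U}
The set $U=\{\theta=\Theta\}$ has the following properties.
\begin{enumerate}
\item It is open and nonempty, and a segment ending in $U$ extends beyond that endpoint.
\item If $x\in U$ and $p\in X$, then $xp\setminus\{p\}\subset U$. In particular, $U$ is convex and dense.
\item If $B(x,r)\subset U$, then every segment from $x$ extends to length at least $r$, and
\begin{equation}\label{eq:pinch}
\Theta\le v(x,r)\le e^{\kappa r^2}\Theta.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
If $(1+4^{-n})\theta(x)>\Theta$, then Lemmas \ref{lem:ext} and \ref{lem:mono} give $\theta(x)\ge\theta(p)$ for every $p$.
So $U=\{(1+4^{-n})\theta>\Theta\}$, which proves (1).
Part (2) is Lemma \ref{lem:mono}.

For (3), take a segment from $x$ of length less than $r$.
By compactness, it has a longest extension of length at most $r$, and by (1) this length is $r$.
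Hence the $t$-Lipschitz map $\Phi_t^x$ sends $B(x,r)$ onto $B(x,tr)$.
As $m=\Hcal^n$, this gives $v(x,r)\ge v(x,tr)$, and the right-hand side tends to $\Theta$ as $t\to0$.
The upper bound is in \eqref{eq:v}.
\end{proof}

Define $\epsilon(\rho)\ge0$ by $\epsilon(\rho)^n=2(e^{\kappa\rho^2}-e^{-9\kappa\rho^2})$, so that $\epsilon(\rho)\to0$ as $\rho\to0$.

\begin{lem}\label{lem:two}
Let $p,x,y\in X$, $0<t\le1$ and $r=d(x,y)/2>0$.
\begin{enumerate}
\item If $\kappa=0$ and $B(x,r)\cup B(y,r)\subset U$, then $d(x_t,y_t)=t\,d(x,y)$.
\item If $p,x,y\in B(q,\rho)$ and $B(q,2\rho)\subset U$, then $d(x_t,y_t)\ge(1-\epsilon(\rho))\,t\,d(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d(x_t,y_t)=(1-\eta)\,t\,d(x,y)$ with $0\le\eta\le1$, and let $c$ be the midpoint of $x_ty_t$.
In both cases, the disjoint balls $B(x,r)$ and $B(y,r)$ lie in $U$.
They are mapped by $\Phi_t^p$ into $B(x_t,tr)$ and $B(y_t,tr)$, whose intersection contains $B(c,\eta tr)$.
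So \eqref{eq:mcpK}, \eqref{eq:v} and \eqref{eq:pinch} give
\[m(B(c,\eta tr))\le2\Theta\,(tr)^n\bigl(e^{\kappa r^2}-e^{-\kappa\ell^2}\bigr),\qquad\ell=\max\{d(p,x),d(p,y)\}+r.\]
In case (1), the right-hand side vanishes, so $\eta=0$.
In case (2), we have $r<\rho$, $\ell<3\rho$ and $c\in B(q,\rho)$.
By \eqref{eq:pinch}, the left-hand side is at least $\Theta(\eta tr)^n$, so $\eta\le\epsilon(\rho)$.
\end{proof}

\begin{cor}\label{cor:branch}
If two segments from a point of $U$ share a nondegenerate initial piece, then one contains the other.
\end{cor}

\begin{proof}
Otherwise their last common point $q$ is interior to both, and so $q\in U$.
Take $p$ before $q$, and $x\neq y$ after $q$ on the two segments, all at the same small distance from $q$.
Then $x_{1/2}=y_{1/2}=q$, contrary to Lemma \ref{lem:two}(2).
\end{proof}

\subsection{Tangent cones}

Fix $p\in U$.
Consider the pairs $(\gamma,a)$, where $\gamma$ is a nondegenerate unit-speed segment from $p$ and $a\ge0$.
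By \eqref{eq:buse}, the limit
\[d^*((\gamma,a),(\sigma,b))=\lim_{t\to0}t^{-1}d(\gamma(ta),\sigma(tb))\]
exists.
Let $T_pX$ be the resulting metric quotient, with apex $o=(\gamma,0)$ and dilations $\lambda(\gamma,a)=(\gamma,\lambda a)$.
Define $\log_p:X\to T_pX$ by $\log_px=(px,d(p,x))$ and $\log_pp=o$.
Then $\log_p$ takes the distance from $p$ to the distance from $o$, and
\begin{equation}\label{eq:log}
\log_px_t=t\log_px,\qquad d^*(\log_px,\log_py)=\lim_{t\to0}t^{-1}d(x_t,y_t)\le d(x,y).
\end{equation}
If $B(p,2\rho)\subset U$, then $\log_p$ maps $B(p,\rho)$ onto $B(o,\rho)$ by Proposition \ref{prop:U}(3), and Lemma \ref{lem:two}(2) gives
\begin{equation}\label{eq:bilip}
(1-\epsilon(\rho))\,d(x,y)\le d^*(\log_px,\log_py)\le d(x,y)\qquad\text{for }x,y\in B(p,\rho).
\end{equation}

\begin{prop}\label{prop:tang}
The number $n$ is an integer, and $T_pX$ is an $n$-dimensional strictly convex Banach space.
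It is the only Gromov--Hausdorff tangent cone at $p$.
\end{prop}

\begin{proof}
Fix $\rho$ with $B(p,2\rho)\subset U$ and $\epsilon(\rho)<1$.
For $x\in T_pX$ and small $s>0$, let $x^s\in B(p,\rho)$ be the point with $\log_px^s=sx$.
By \eqref{eq:bilip}, for each $R$ the map $x\mapsto x^s$ is a bijection from $B(o,R)$ to $B(p,sR)$.
As $s\to0$, it multiplies distances by $s(1+o(1))$, uniformly, and hence $\Hcal^n$ by $s^n(1+o(1))$.
Therefore $(s^{-1}X,p)$ converges to $(T_pX,o)$.
The space $T_pX$ is proper and geodesic, and $\Hcal^n$ is positive and finite on its balls.
We check the other hypotheses of Theorem \ref{thm:main}.

First we show that midpoints in $T_pX$ are unique.
Let $z$ be a midpoint of $x\neq y$.
After a dilation, we may assume that $d^*(x,y)=\rho$.
By Proposition \ref{prop:U}(3), for small $s$ there are $a_s,b_s,c_s\in B(p,\rho)$ such that
\[\Phi_s^{z^s}a_s=x^s,\qquad\Phi_s^{z^s}b_s=y^s,\qquad z^s\text{ is the midpoint of }a_sc_s.\]
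Their distances from $z^s$ tend to $\rho/2$, while $d(a_s,b_s)\ge s^{-1}d(x^s,y^s)\to\rho$.
So, for any subsequential limit $(a,b,c)$, the point $p$ is the midpoint of both $ab$ and $ac$.
By Corollary \ref{cor:branch}, $b=c$.
Thus $d(b_s,c_s)\to0$, and so $\Phi_s^{z^s}c_s$ is $o(s)$-close to $y^s$.
Now $z^s$ is the midpoint of $x^s$ and $\Phi_s^{z^s}c_s$.
By \eqref{eq:buse}, it is $o(s)$-close to the midpoint of $x^sy^s$.
Hence $x$ and $y$ determine $z$.

It follows that $T_pX$ is uniquely geodesic, and that $xy$ is the limit of the rescaled segments $x^sy^s$.
Consequently, for $q\in T_pX$, the uniformly Lipschitz maps
\[f_s(x)=s^{-1}\log_p\Phi_t^{q^s}x^s\]
converge to $\Phi_t^q$ uniformly on compact sets.
So \eqref{eq:buse} holds in $T_pX$.
For compact $A$, \eqref{eq:mcpK} gives $\Hcal^n(f_sA)\ge(1-o(1))t^n\Hcal^n(A)$, and MCP($0,n$) follows by (F2).
Finally, $x^sy^s$ extends beyond $y^s$ to length $\rho$, so $xy$ extends to a ray.
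Thus $T_pX$ is geodesically complete.

By Theorem \ref{thm:main}, $T_pX$ is a strictly convex Banach space.
Its dimension is $n$, since $\Hcal^n$ is positive and finite on balls.
\end{proof}

We take $o$ as the origin of $T_pX$.
The dilations are then scalar multiplications, because each curve $\lambda\mapsto\lambda x$ is a ray.

\subsection{Boundary}

\begin{prop}\label{prop:reg}
The $n$-regular points are exactly the points of $U$.
\end{prop}

\begin{proof}
One inclusion is Proposition \ref{prop:tang}.
Conversely, let $x$ be $n$-regular, so that $(s^{-1}X,x)$ converges to a strictly convex Banach space $(V,0)$ as $s\to0$.
Take a ball $B(q,r)\subset U$, and put $\ell=d(x,q)+r$ and $q_s=\Phi_s^xq$.
By \eqref{eq:basic} and \eqref{eq:pinch}, $v(q_s,sr)\ge e^{-\kappa\ell^2}\Theta$.

Along a sequence $s\to0$, the points $q_s\in s^{-1}X$ converge to some $w\in V$.
Choose $p_s$ converging to $-w$, and let $z_s$ be the midpoint of $p_sq_s$.
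The only midpoint of $w$ and $-w$ is $0$, so $d(x,z_s)=o(s)$.
Applying \eqref{eq:basic} with center $p_s$ and $t=1/2$, we get
\[v(z_s,sr/2)\ge(1-o(1))\,e^{-\kappa\ell^2}\Theta.\]
Since $B(z_s,sr/2)\subset B(x,sr/2+o(s))$, it follows that $\theta(x)\ge e^{-\kappa\ell^2}\Theta$.
As $U$ is open and dense, $\ell$ can be arbitrarily small.
Hence $x\in U$.
\end{proof}

\begin{prop}\label{prop:disk}
If $X$ is compact, then $m(X\setminus U)=0$, and there is a homeomorphism from $X$ to the closed $n$-disk that takes $U$ to the open disk.
\end{prop}

\begin{proof}
Fix $p\in U$.
For $t<1$ we have $\Phi_t^pX\subset U$.
Letting $t\to1$ in \eqref{eq:mcpK} gives $m(U)\ge m(X)$.

If $\log_px=\log_py$, then $x_t=y_t$ for small $t$ by \eqref{eq:log} and \eqref{eq:bilip}, and so $x=y$ by Corollary \ref{cor:branch}.
Thus $\log_p$ is a homeomorphism from $X$ onto a compact star-shaped neighborhood $\Omega$ of $o$.
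By Proposition \ref{prop:U}(1) and (2), the last points of $\Omega$ on the rays from $o$ are exactly the points of $\log_p(X\setminus U)$.
This set is compact, so radial projection maps it homeomorphically onto the unit sphere.
Hence the radial function of $\Omega$ is continuous, and rescaling along rays gives the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
Now let $X$ be as in Theorem \ref{thm:mfd}.
Every point has a small closed ball $Z$ around it that is a compact convex Busemann space and lies in a neighborhood satisfying MCP($K,n$).
Every ball of $Z$ contains a ball of $X$, and so has positive measure.
Thus the results of this section apply to $Z$.

Countably many of the corresponding open balls cover $X$.
By Propositions \ref{prop:tang}, \ref{prop:reg} and \ref{prop:disk}, $X$ is an $n$-manifold with boundary, and its interior has full measure and is the set of $n$-regular points.
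Suppose that a segment joining two interior points meets the boundary, and let $x$ be the first point where it does.
Proposition \ref{prop:U}(2), applied in a ball $Z$ around $x$, shows that $x$ is an interior point.
This contradiction proves convexity.
\end{proof}

\section{Flat and almost flat structure under non-collapse}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Section \ref{sec:mfd} applies to the given space $X$ with $\kappa=0$.
Let $p,x,y\in U$ and $0<t\le1$.
The segment $xy$ is a compact subset of the open set $U$.
By Lemma \ref{lem:two}(1), $\Phi_t^p$ multiplies the distance between any two sufficiently close points of $xy$ by exactly $t$.
So $\Phi_t^p(xy)$ is a geodesic of length $t\,d(x,y)$.
Geodesics in a Busemann space are shortest paths, and hence $d(x_t,y_t)=t\,d(x,y)$.
Since $U$ is dense, this holds for all $x,y\in X$.

By \eqref{eq:log}, $\log_p$ embeds $X$ isometrically in $T_pX$, which is an $n$-dimensional strictly convex Banach space by Proposition \ref{prop:tang}.
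The image is complete and geodesic, and is therefore closed and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take a ball $Z$ around $p$ as in the proof of Theorem \ref{thm:mfd}.
The interior point $p$ belongs to the set $U$ of $Z$.
By \eqref{eq:bilip} and Proposition \ref{prop:tang}, the map $\log_p:B(p,\rho)\to B(o,\rho)$ has the required properties for all small $\rho$.
\end{proof}

\end{document}
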